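\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\def\F{\mathbb{F}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cS{\mathcal{S}}
\def\im{\operatorname{im}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}

\begin{document}

\title[Perfect constant weight codes]{Perfect constant weight codes\\
with any prescribed number of zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider perfect single-error-correcting codes among the $q$-ary words of
length $n$ and weight $w<n$. The known examples all have $w=n-1$, and for $q>3$
they have $q=2^k+1$ and $n=q+1$. We show that neither the restriction on the
weight nor that on the length is necessary. Let $q=2^k+1\ge5$. We first give an
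explicit construction with $w=n-1$ for every admissible length but one. We then
prove that, for each fixed value of $n-w$ and all large $w$, a perfect code
exists if and only if $1+w(q-2)$ is a power of $q-1$. This contrasts with the
ternary case, in which $n-w$ has to be $1$. Some open problems are listed at
the end.
\end{abstract}

\maketitle

\section{Introduction}

The search for perfect codes is as old as coding theory. The first examples
were found around 1950 by Golay \cite{Golay} and Hamming \cite{Hamming}. In
1973, Tiet\"av\"ainen \cite{Tiet} completed the determination of their
parameters over finite fields. In the same year, Delsarte \cite{Delsarte}
conjectured that there are no non-trivial perfect codes among the binary words
of a given length and weight. This has recently been proved by Etzion, Zhang and
Zhong \cite{EZZ,ZZ}.

Over larger alphabets the situation is different. For $q\ge3$ and $0<w<n$, let
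$J_q(n,w)$ be the set of words of length $n$ over $\{0,1,\dots,q-1\}$ with
exactly $w$ non-zero entries, equipped with the Hamming distance. A ball of
radius $1$ in this space has $1+w(q-2)$ elements. Hence a code
$C\subseteq J_q(n,w)$ with minimum distance at least $3$ satisfies
\begin{equation}\label{eq:packing}
|C|\le\binom nw\frac{(q-1)^w}{1+w(q-2)}.
\end{equation}
Throughout this paper, a {\it perfect code} is a code with minimum distance at
least $3$ which attains this bound. In 1999, Svanstr\"om and, independently, van
Lint and Tolhuizen constructed ternary perfect codes, and the latter two authors
also excluded all other ternary parameters.

\begin{thm}[\cite{Svan,vLT}]\label{thm:ternary}
There is a perfect code in $J_3(n,w)$ if and only if $n=2^m$ for some $m\ge2$
and $w=n-1$.
\end{thm}

Further codes with these parameters were obtained by Krotov \cite{Krotov}. For
$q>3$ there is a construction of Etzion and van Lint, which provides one length
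for each of infinitely many alphabets.

\begin{thm}[{see \cite[Chapter~9]{EtzBook} and \cite{EtzDiam}}]\label{thm:EvL}
If $q=2^k+1$, then there is a perfect code in $J_q(q+1,q)$.
\end{thm}

To our knowledge, no perfect code with other parameters has been found since.
We refer to Etzion's accounts \cite{EtzBook,EtzDiam}, which leave the following
problem open.

\begin{prob}\label{prob}
Are there perfect codes in $J_q(n,w)$ with parameters other than those of
Theorems~{\em\ref{thm:ternary}} and~{\em\ref{thm:EvL}}? In particular, are there
any with $w<n-1$?
\end{prob}

In this paper we answer both questions in the affirmative, over each of the
alphabets of size $2^k+1\ge5$. For $w=n-1$ we determine the possible lengths,
up to a single undecided value (see Theorem~\ref{thm:one} in
Section~\ref{sec:I}). For any other fixed value of $n-w$ we determine them up to
finitely many values (see Theorem~\ref{thm:many} and Corollary~\ref{cor:many} in
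Section~\ref{sec:II}). The proofs occupy Sections~\ref{sec:Proof1}
and~\ref{sec:Proof2}. The cases which we do not decide are collected in
Section~\ref{sec:open}.

\section{Results, I: one zero}
\label{sec:I}

From now on we write $Q=q-1$ for the number of non-zero symbols, and $t=n-w$ for
the number of zeros in a word. We begin by recording the standard necessary
conditions.

\begin{prop}\label{prop:nec}
Let $Q$ be a prime power and $t\ge1$. If there is a perfect code in
$J_{Q+1}(w+t,w)$, then
\begin{equation}\label{eq:w}
w=\frac{Q^m-1}{Q-1}
\end{equation}
for some integer $m\ge2$, and $t<Q^{m-1}$.
\end{prop}

Theorem~\ref{thm:EvL} is the case $m=2$ of our first result.

\begin{thm}\label{thm:one}
Let $Q\ge4$ be a power of $2$, let $m\ge2$ with $m\ne3$, and let $w$ be given by
\eqref{eq:w}. Then there is a perfect code in $J_{Q+1}(w+1,w)$.
\end{thm}

For instance, over an alphabet of five symbols the known length $6$ is now
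followed by the lengths
$$
86,\quad 342,\quad 1366,\quad 5462,\quad\dots.
$$
The codes are explicit. They are assembled from cosets of Hamming codes, with
one hyperoval for each line of a partial spread; see Section~\ref{sec:Proof1}.

\section{Results, II: several zeros}
\label{sec:II}

By Theorem~\ref{thm:ternary}, the words of a ternary perfect code cannot have
two zeros. Our main result shows that, already over five symbols, they can have
any number of zeros.

\begin{thm}\label{thm:many}
Let $Q\ge4$ be a power of $2$ and let $t$ be a positive integer. There is an
integer $m_0=m_0(Q,t)$ such that, for all $m\ge m_0$ and with $w$ given by
\eqref{eq:w}, the space $J_{Q+1}(w+t,w)$ contains a perfect code.
\end{thm}

Some dependence of $m_0$ on $t$ is unavoidable, by the last assertion of
Proposition~\ref{prop:nec}. Together with the first assertion of that
proposition, the theorem yields at once the following criterion.

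\begin{cor}\label{cor:many}
Let $q=2^k+1\ge5$ and $t\ge1$. For all sufficiently large $w$, there is a
perfect code in $J_q(w+t,w)$ if and only if $1+w(q-2)$ is a power of $q-1$.
\end{cor}

The proof of Theorem~\ref{thm:many} is given in Section~\ref{sec:Proof2}. The
Hamming codes used there are again explicit, but their cosets are selected by
means of a matching theorem for hypergraphs.

\section{Proofs of Proposition~\ref{prop:nec} and Theorem~\ref{thm:one}}
\label{sec:Proof1}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
Words of equal weight at distance $1$ have the same support. So the codewords
with a given support form a perfect single-error-correcting code of length $w$
over $Q$ symbols, and $1+w(Q-1)$ divides $Q^w$. If $Q=p^k$ with $p$ prime, then
$1+w(Q-1)=p^a$ for some $a$. Since $p^k-1$ divides $p^a-1$, we have $a=km$, and
\eqref{eq:w} follows.

Now fix $w-1$ coordinates. They lie in $t+1$ supports, each of which carries
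$Q^{w-m}$ codewords. Two of these codewords which agreed in the fixed
coordinates would be at distance at most $2$. Hence $(t+1)Q^{w-m}\le Q^{w-1}$,
that is, $t<Q^{m-1}$. In particular, $m\ge2$.
\end{proof}

For the rest of this section and in the next, $Q\ge4$ is a power of $2$,
$F=\F_Q$, and $V$ is a vector space of dimension $m\ge2$ over $F$. Since the
characteristic is $2$, we do not distinguish between sums and differences.
Subspaces of $V$ of dimension $1$ and $2$ are called {\it points} and
{\it lines}, respectively. The set $\cP$ of all points has $w$ elements, with
$w$ as in \eqref{eq:w}. We index the coordinates by
$$
I=\cP\cup J,
$$
where $J$ is a set of $t$ further elements, and we denote the unit vectors of
$F^I$ by $e_i$.

As in the ternary constructions of \cite{Svan,vLT}, we put a coset of a Hamming
code on each support. The following lemma says when these cosets fit together.

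\begin{lem}\label{lem:crit}
Suppose that for each $t$-subset $Z$ of $I$ we are given a linear map
$\sigma_Z\colon F^I\to V$ and a vector $s_Z\in V$ such that
\begin{enumerate}
\item[(a)] $\sigma_Z(e_i)=0$ for $i\in Z$, and the $w$ vectors $\sigma_Z(e_i)$
with $i\notin Z$ span $w$ distinct points;
\item[(b)] $s_Z+s_{Z'}\notin\im(\sigma_Z+\sigma_{Z'})$ whenever
$|Z\cap Z'|=t-1$.
\end{enumerate}
Then there is a perfect code in $J_{Q+1}(w+t,w)$.
\end{lem}

\begin{proof}
We rename the $Q$ non-zero symbols as the elements of $F$, and the zero symbol
as a blank. A word is then a pair $(Z,x)$, where $Z$ is its set of blanks and
$x\in F^{I\setminus Z}$. By (a), the vector $\sigma_Z(x)$ is well defined. Let
$C$ consist of the words with $\sigma_Z(x)=s_Z$. For fixed $Z$, these form a
coset of a Hamming code, which has $Q^{w-m}$ elements and minimum distance $3$.
Thus $|C|$ equals the right-hand side of \eqref{eq:packing}.

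Let $(Z,x)$ and $(Z',x')$ be codewords at distance at most $2$ with $Z\ne Z'$.
Then $|Z\cap Z'|=t-1$, and $x$ and $x'$ agree outside $Z\cup Z'$. They are
therefore restrictions of one vector $y\in F^I$. This gives
$s_Z+s_{Z'}=(\sigma_Z+\sigma_{Z'})(y)$, contrary to (b).
\end{proof}

Let $K=\F_{Q^2}$ and $\mu=\{u\in K:u^{Q+1}=1\}$. Since $Q+1$ and $Q-1$ are
coprime, each one-dimensional $F$-subspace of $K$ contains exactly one element
of $\mu$. We fix $\theta\in K\setminus F$ and put
$$
A=\{(\theta+\alpha)u:\alpha\in F,\ u\in\mu\}.
$$
Part (1) of the next lemma is the classical fact that $\mu\cup\{0\}$ is a
hyperoval.

\begin{lem}\label{lem:circle}
{\em(1)} For $u\in\mu$, the element $u$ and the elements $u+v$ with
$v\in\mu\setminus\{u\}$ span the $Q+1$ distinct one-dimensional $F$-subspaces of
$K$.

{\em(2)} We have $0\notin A$ and $|A|=Q(Q+1)/2$.
\end{lem}

\begin{proof}
Two non-zero elements of $K$ span the same subspace if and only if their
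$(Q-1)$-th powers agree. Now $u^{Q-1}=u^{-2}$ and
$$
(u+v)^{Q-1}=\frac{u^{-1}+v^{-1}}{u+v}=(uv)^{-1},
$$
which proves (1). The set $A$ consists of all elements whose norm is one of
$$
(\theta+\alpha)^{Q+1}=\alpha^2+(\theta+\theta^Q)\alpha+\theta^{Q+1},
\qquad\alpha\in F.
$$
These values are non-zero. As $\theta+\theta^Q\ne0$, there are exactly $Q/2$ of
them, and each is the norm of $Q+1$ elements.
\end{proof}

We also need a well-known construction of partial spreads (cf.\ \cite{Beut}).

\begin{lem}\label{lem:spread}
Let $E\subset E'$ be subspaces of $V$ with $\dim E\ge2$ and $\dim E'/E=2$. Then
there is a set of lines in $E'$, each complementary to $E$, such that every
point of $E'$ outside $E$ lies on exactly one of them.
\end{lem}

\begin{proof}
Give $E$ the structure of an extension field of $F$, choose a two-dimensional
subspace $L$ of $E$, and identify $E'$ with $L\times E$ and $E$ with
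$\{0\}\times E$. The lines $\{(x,cx):x\in L\}$, $c\in E$, have the required
property.
\end{proof}

By repeated use of this lemma, $\cP$ can be partitioned into lines if $m$ is
even, and into lines and one three-dimensional subspace if $m$ is odd.

A {\it frame} of a line $U$ is an $F$-linear identification of $U$ with $K$.
Given a frame, we write $A_U$ for the copy of $A$ in $U$. For a point $p$ on
$U$, we let $v_p$ be the element of $p$ which corresponds to an element of
$\mu$, and we put $a_p=\theta v_p\in U$. For $j\in J$, define a linear map
$\delta_{p,j}\colon F^I\to V$ by
$$
\delta_{p,j}(x)=\Big(x_j+\sum_{r\in\cP,\ r\subset U}x_r\Big)v_p.
$$
Then
\begin{equation}\label{eq:inA}
a_p+\im\delta_{p,j}=(\theta+F)v_p\subseteq A_U.
\end{equation}
Moreover, the sum in parentheses is the same for all points $p$ on $U$.
Consequently, for two distinct points $p$ and $p'$ on $U$, we have
\begin{equation}\label{eq:same}
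a_p+a_{p'}=\theta(v_p+v_{p'})\notin F(v_p+v_{p'})
=\im(\delta_{p,j}+\delta_{p',j}).
\end{equation}

Once a spanning vector $v_r$ has been fixed for every point $r$, we put
$$
\Sigma(x)=\sum_{r\in\cP}x_rv_r,\qquad x\in F^I.
$$
The effect of adding $\delta_{p,j}$ to $\Sigma$ is that
\begin{equation}\label{eq:switch}
e_p\mapsto0,\qquad e_j\mapsto v_p,\qquad
e_r\mapsto v_r+v_p\quad(r\subset U,\ r\ne p),
\end{equation}
while the images of all other unit vectors are unchanged. By
Lemma~\ref{lem:circle}(1), the $Q+1$ non-zero images in \eqref{eq:switch} span
the $Q+1$ points of $U$.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $J=\{j\}$. We shall choose a set of framed lines and a vector $b_U\in V$ for
each of these lines $U$, in such a way that
\begin{enumerate}
\item[(1)] every point $p$ lies on at least one of the lines, and $v_p$ does not
depend on which of them is used;
\item[(2)] the sets $b_U+A_U$ are pairwise disjoint and do not contain $0$.
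\end{enumerate}

Suppose that this has been done. Assign each point $p$ to one chosen line $U$
through it, and, using this line, define
$$
\sigma_{\{j\}}=\Sigma,\quad s_{\{j\}}=0,\qquad
\sigma_{\{p\}}=\Sigma+\delta_{p,j},\quad s_{\{p\}}=b_U+a_p.
$$
Condition (a) of Lemma~\ref{lem:crit} holds by \eqref{eq:switch}. For two points
assigned to the same line, condition (b) is \eqref{eq:same}. If (b) failed for
points assigned to different lines $U$ and $U'$, then $b_U+A_U$ would meet
$b_{U'}+A_{U'}$, by \eqref{eq:inA}. If it failed for $\{p\}$ and $\{j\}$, then
$b_U+A_U$ would contain $0$. So Lemma~\ref{lem:crit} gives the desired code.

\medskip
If $m$ is even, we take a partition of $\cP$ into lines, arbitrary frames, and
$b_U=0$ for all $U$. Then (2) holds because $A_U\subseteq U\setminus\{0\}$.

\medskip
Now let $m\ge5$ be odd. Choose subspaces $E\subset E'$ of $V$ of dimensions $3$
and $5$, and an $F$-linear map $\varphi\colon E'\to K$ with kernel $E$. We use
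three kinds of lines.

First, by Lemma~\ref{lem:spread}, we partition the points outside $E'$ into
lines. These get arbitrary frames and $b_U=0$.

Second, we partition the points of $E'$ outside $E$ into lines complementary to
$E$. Such a line $U$ is framed by the restriction of $\varphi$, and $b_U=0$.
Thus $A_U\subseteq\varphi^{-1}(A)$.

Third, we fix a non-zero vector $v\in E$, and take the $Q+1$ lines of $E$ which
contain $v$, with frames in which $v$ corresponds to $1$. This ensures (1). By
Lemma~\ref{lem:circle}(2), the set $K\setminus(A\cup\{0\})$ has
$$
Q^2-1-\frac{Q(Q+1)}2=\frac{(Q+1)(Q-2)}2\ge Q+1
$$
elements. We may therefore choose the vectors $b_U\in E'$ for these $Q+1$ lines
so that the values $\varphi(b_U)$ are distinct and lie outside $A\cup\{0\}$.

The sets $b_U+A_U$ of the first two kinds are pairwise disjoint and avoid $0$,
as before. A set of the third kind lies in $E'$, and $\varphi$ takes the
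constant value $\varphi(b_U)$ on it. Hence it avoids $0$ and all the other sets.
This proves (2), and with it the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:many}}
\label{sec:Proof2}

We shall use the following special case of the theorem of Delcourt and Postle
\cite{DP} on matchings in bipartite hypergraphs, namely the case without
forbidden submatchings. It belongs to the line of results that began with
R\"odl's nibble \cite{Rodl}.

\begin{thm}[\sc Delcourt--Postle]\label{thm:DP}
For every integer $r\ge2$ and every $\varepsilon>0$ there is a $D_0$ such that
the following holds for all $D\ge D_0$. Let $\mathcal G$ be a finite hypergraph
whose vertex set is the disjoint union of $\mathcal A$ and $\mathcal B$, and in
which every edge has at most $r$ vertices, exactly one of them in $\mathcal A$.
Suppose that every vertex of $\mathcal A$ lies in at least $(1+\varepsilon)D$
edges, that every vertex of $\mathcal B$ lies in at most $D$ edges, and that any
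two distinct vertices lie in at most $D^{1/2}$ common edges. Then $\mathcal G$
has a set of pairwise disjoint edges which covers $\mathcal A$.
\end{thm}

Throughout this section $Q$ and $t$ are fixed and $m$ is large. We write
$M=Q^m$, and ``bounded'' means bounded in terms of $Q$ and $t$ alone.

We partition $\cP$ into a set $\cU$ of lines and a set $H$ of remaining points,
where $H$ is empty or consists of the points of a three-dimensional subspace.
The lines of $\cU$ get arbitrary frames, and the vectors $v_p$ with $p\in H$ are
chosen arbitrarily. By Lemma~\ref{lem:circle}(2),
\begin{equation}\label{eq:slack}
|\cU|\,|A|\le\frac{M-1}{Q^2-1}\cdot\frac{Q(Q+1)}2
<\frac{Q}{2(Q-1)}M\le\frac23M.
\end{equation}
We fix a linear order on $J$, and a linear order on $\cP$ in which the points of
each line of $\cU$ form an interval. From now on, ``line'' means a line of
$\cU$.

Let $Z\subseteq I$. We say that $Z$ {\it meets} a line if it contains a point of
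that line. A point $p\in Z$ is called {\it single} if it lies on a line and is
the only point of $Z$ on that line. The remaining elements of $Z$, among them
all those in $H\cup J$, form the {\it core} $Z_0$ of $Z$. The {\it shape} of $Z$
is the pair $[Z]=(Z_0,\cS)$, where $\cS$ is the set of lines containing a single
point of $Z$. There are $(Q+1)^{|\cS|}$ sets of this shape.

Now let $|Z|=t$. The sets $Z\cap\cP$ and $J\setminus Z$ have the same size; let
$j_Z$ be the increasing bijection from the first to the second. We define
\begin{align}
\sigma_Z(x)&=\Sigma(x)+\sum_{p\in Z\setminus Z_0}\delta_{p,j_Z(p)}(x)
+\sum_{p\in Z_0\cap\cP}\big(x_p+x_{j_Z(p)}\big)v_p,\label{eq:sigma}\\
s_Z&=b_{[Z]}+\sum_{p\in Z\setminus Z_0}a_p,\label{eq:s}
\end{align}
where the vectors $b_\zeta\in V$, one for each shape $\zeta$ of a $t$-set, are
still to be chosen. The terms of the two sums in \eqref{eq:sigma} involve
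pairwise disjoint sets of coordinates. A term of the first sum acts as in
\eqref{eq:switch}. A term of the second sum has the effect that $e_p\mapsto0$
and $e_{j_Z(p)}\mapsto v_p$. Hence condition (a) of Lemma~\ref{lem:crit} holds.

Condition (b) concerns two extensions $R\cup\{i\}$ of the same $(t-1)$-set $R$.
Let $\rho=(R_0,\cS)$ be the shape of $R$. We distinguish two kinds of
extensions.

The extension is {\it ordinary} if $i$ is a point on a line $U$ which $R$ does
not meet. Its shape is then $(R_0,\cS\cup\{U\})$, which we denote by $\rho+U$.
The {\it position} of $U$ is the number of points of $R$ which precede the
points of $U$. It lies in $\{0,1,\dots,t-1\}$, and it depends only on $\rho$ and
$U$.

All other extensions are {\it special}. The core of a special extension contains
$R_0\cup\{i\}$. Therefore distinct special extensions of $R$ have distinct
shapes, and none of these shapes has the form $\rho+U$. Let $X_\rho$ be the set
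of shapes of all special extensions of all sets of shape $\rho$. This set has
bounded size, since in a special extension $i$ lies in $H\cup J$ or on one of at
most $t-1$ lines.

Finally, let $W_\rho$ be the subspace of $V$ spanned by $H$ and by the lines
which $R$ meets. It depends only on $\rho$, and $\dim W_\rho\le2t+1$. We put
$$
T_\rho=\{0,1,\dots,t-1\}\cup X_\rho,
$$
and we think of the elements of $T_\rho$ as colours.

\begin{lem}\label{lem:choice}
If $m$ is large enough, then there are maps $\tau_\rho\colon V\to T_\rho$,
constant on the cosets of $W_\rho$, and vectors $b_\zeta\in V$, such that the
following hold for every shape $\rho$ of a $(t-1)$-set:
\begin{enumerate}
\item[(i)] $\tau_\rho(b_\zeta)=\zeta$ for all $\zeta\in X_\rho$;
\item[(ii)] on the set $b_{\rho+U}+A_U$, the map $\tau_\rho$ is constant and
equal to the position of $U$;
\item[(iii)] the sets $b_{\rho+U}+A_U$ are pairwise disjoint.
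\end{enumerate}
Here $U$ ranges over the lines for which $\rho+U$ is defined.
\end{lem}

\begin{proof}
We choose the colourings at random, and then find the vectors $b_\zeta$ by
Theorem~\ref{thm:DP}.

For a given $\rho$, let $n_h$ be the number of lines of position $h$, and let
$n_*=n_0+\dots+n_{t-1}$. Thus $0<n_*\le|\cU|$ for large $m$. We define a
probability distribution on $T_\rho$ by
$$
\pi_\rho(h)=\frac{5n_h}{6n_*}+\frac1{6|T_\rho|}\quad(0\le h<t),\qquad
\pi_\rho(\zeta)=\frac1{6|T_\rho|}\quad(\zeta\in X_\rho).
$$
By \eqref{eq:slack}, we have
\begin{equation}\label{eq:load}
\frac{n_h|A|}{\pi_\rho(h)}\le\frac65\,|\cU|\,|A|\le\frac45M.
\end{equation}
Each coset of $W_\rho$ receives its colour under $\tau_\rho$ according to
$\pi_\rho$, independently for all $\rho$ and all cosets.

Let $\zeta$ be the shape of a $t$-set and $b\in V$. Call the pair $(\zeta,b)$
{\it admissible} if the choice $b_\zeta=b$ satisfies all instances of (i) and
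(ii) in which $b_\zeta$ occurs. Each $\rho$ in such an instance is the shape of
a $(t-1)$-subset of a set of shape $\zeta$, so there are boundedly many of them.
For each of these $\rho$ there is exactly one instance: either $\zeta\in X_\rho$,
or $\zeta=\rho+U$ for a unique $U$. Admissibility thus prescribes the colours of
boundedly many cosets, and no coset is asked to have two different colours. It
follows that its probability $P(\zeta,b)$ is at least some constant
$c=c(Q,t)>0$.

For each pair $(\zeta,b)$ we now toss an independent coin with success
probability $c/P(\zeta,b)$. We {\it retain} the pair if it is admissible and the
coin succeeds. Every pair is then retained with probability exactly $c$.

\medskip
We define a hypergraph $\mathcal G$ as follows. The class $\mathcal A$ consists
of the shapes of $t$-sets. The class $\mathcal B$ consists of the pairs
$(\rho,y)$, where $\rho$ is the shape of a $(t-1)$-set and $y\in V$, and of one
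private vertex for each retained pair. The edge belonging to a retained pair
$(\zeta,b)$ consists of $\zeta$, its private vertex, and all $(\rho,y)$ such
that
$$
\zeta=\rho+U\quad\text{and}\quad y\in b+A_U\quad\text{for some line }U.
$$
It has at most $2+t|A|$ vertices.

Any two vertices lie in at most $|A|$ common edges. This is clear if one of them
is private or both are in $\mathcal A$. For $\zeta$ and $(\rho,y)$, the line $U$
is determined, and $b\in y+A_U$. For $(\rho,y)$ and $(\rho,y')$, the line $U$ is
determined because it contains the non-zero vector $y+y'$. For $(\rho,y)$ and
$(\rho',y')$ with $\rho\ne\rho'$, it is determined by the equation
$\rho+U=\rho'+U'$. In the last two cases we have again $\zeta=\rho+U$ and
$b\in y+A_U$.

\medskip
To estimate the degrees we use the bounded differences inequality \cite{McD}. It
implies that a function of $O(M)$ independent random variables, each of which
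can change its value by a bounded amount only, deviates from its mean by more
than $cM/20$ with probability at most $2e^{-c'M}$, where $c'=c'(Q,t)>0$. Our
variables are the colours of the cosets and the coins. Whether a given pair is
retained depends on boundedly many of them.

The degree of $\zeta\in\mathcal A$ has mean $cM$. Since $|W_\rho|$ and $|A|$ are
bounded, the colour of one coset is relevant to $(\zeta,b)$ for boundedly many
$b$ only. So the inequality applies.

Next consider a vertex $(\rho,y)$, and condition on the colour $\tau_\rho(y)$.
If this colour lies in $X_\rho$, then the degree is $0$. Suppose that it is a
position $h$. The only pairs which can give an edge through $(\rho,y)$ are the
$n_h|A|$ pairs $(\rho+U,b)$ with $U$ of position $h$ and $b\in y+A_U$. Each of
them is retained only if $\tau_\rho(y)=h$, and hence with conditional
probability $c/\pi_\rho(h)$. By \eqref{eq:load}, the conditional mean of the
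degree is at most $\frac45cM$.

Each of the remaining variables is relevant to boundedly many of these pairs.
This is obvious for a coin. The colour under $\tau_\rho$ of a coset
$y'+W_\rho\ne y+W_\rho$ matters only if this coset intersects $y+U$. Then $U$
contains one of the vectors of $y+y'+W_\rho$, all of which are non-zero, and this
leaves at most $|W_\rho|$ lines $U$. A colour under $\tau_{\rho'}$ with
$\rho'\ne\rho$ matters only if a set of shape $\rho'$ arises from a set of shape
$\rho+U$ by deleting one element. This element is not the point on $U$, since
$\rho'\ne\rho$. So the sets of shape $\rho'$ meet $U$, which leaves at most
$t-1$ lines. Thus the inequality applies here as well.

The number of vertices considered is at most a bounded power of $M$. For large
$m$ there is therefore an outcome in which all degrees in $\mathcal A$ are at
least $0.95\,cM$, and all degrees in $\mathcal B$ are at most $0.85\,cM$.
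Theorem~\ref{thm:DP}, with $D=\lceil0.85\,cM\rceil$ and $\varepsilon=1/10$, now
provides one retained pair $(\zeta,b_\zeta)$ for every $\zeta$, such that the
corresponding edges are pairwise disjoint. Admissibility gives (i) and (ii), and
disjointness gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
We insert the vectors of Lemma~\ref{lem:choice} into \eqref{eq:s}. It remains to
verify condition (b) of Lemma~\ref{lem:crit}. Let $Z$ and $Z'$ be distinct
extensions of a $(t-1)$-set $R$ of shape $\rho$, and suppose that
\begin{equation}\label{eq:clash}
s_Z+\sigma_Z(x)=s_{Z'}+\sigma_{Z'}(x)
\end{equation}
for some $x\in F^I$.

Assume first that $Z=R\cup\{p\}$ and $Z'=R\cup\{p'\}$ are both ordinary, and
that the lines $U$ and $U'$ through $p$ and $p'$ have the same position. Then
$j_Z$ and $j_{Z'}$ agree on $R\cap\cP$, and $j_Z(p)=j_{Z'}(p')=j$, say. The sets
$Z$ and $Z'$ also have the same core. So the terms of \eqref{eq:sigma} and
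\eqref{eq:s} which belong to the points of $R$ cancel, and \eqref{eq:clash}
becomes
$$
b_{\rho+U}+a_p+\delta_{p,j}(x)=b_{\rho+U'}+a_{p'}+\delta_{p',j}(x).
$$
If $U=U'$, this contradicts \eqref{eq:same}. If $U\ne U'$, it contradicts
\eqref{eq:inA} and (iii).

\medskip
In all other cases we compare colours. Put $y_Z=s_Z+\sigma_Z(x)+\Sigma(x)$, so
that $y_Z=y_{Z'}$ by \eqref{eq:clash}. Every term of \eqref{eq:sigma} and
\eqref{eq:s} which belongs to a point in $H$, or to a point on a line met by
$R$, lies in $W_\rho$. If $Z$ is special, it follows that
$y_Z\in b_{[Z]}+W_\rho$, and then $\tau_\rho(y_Z)=[Z]$ by (i). If $Z$ is
ordinary, with its new point on $U$, then $y_Z\in b_{\rho+U}+A_U+W_\rho$ by
\eqref{eq:inA}, and $\tau_\rho(y_Z)$ is the position of $U$ by (ii). The same
applies to $Z'$. Distinct special extensions of $R$ have distinct shapes, and
the case of equal positions has already been treated. Hence
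$\tau_\rho(y_Z)\ne\tau_\rho(y_{Z'})$, which is impossible.

Thus \eqref{eq:clash} has no solution, and Lemma~\ref{lem:crit} yields a perfect
code in $J_{Q+1}(w+t,w)$.
\end{proof}

\section{Concluding remarks and open problems}
\label{sec:open}

The proof of Theorem~\ref{thm:many} depends on the room left by
\eqref{eq:slack}: the sets to be packed fill a proportion of about
$Q/(2(Q-1))$ of $V$. For $Q=2$ this proportion is $1$. The argument thus breaks
down for the ternary alphabet, as it must by Theorem~\ref{thm:ternary}.

For $m=3$ any two lines have a common point, and our construction gives nothing.
This is the one length which Theorem~\ref{thm:one} leaves undecided.

\begin{prob}
Let $Q\ge4$ be a power of $2$ and $w=Q^2+Q+1$. Is there a perfect code in
$J_{Q+1}(w+1,w)$? The first case is $J_5(22,21)$.
\end{prob}

We have made no attempt to estimate the threshold $m_0(Q,t)$. The only lower
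bound that we know is the one from Proposition~\ref{prop:nec}, which is
logarithmic in $t$.

\begin{prob}
For a fixed power $Q\ge4$ of $2$, how fast does the largest $t$ for which
$J_{Q+1}(w+t,w)$ contains a perfect code grow with $m$?
\end{prob}

Finally, Lemma~\ref{lem:circle}(1) has no counterpart for odd $Q$, because
planes of odd order contain no hyperovals. Our method therefore says nothing
about the following question.

\begin{prob}
Is there a perfect code in $J_q(n,w)$, $0<w<n$, for some even $q\ge4$?
\end{prob}

\end{document}
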